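\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmInt}{Theorem}
\newtheorem{corInt}[thmInt]{Corollary}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathfrak M}
\newcommand{\TY}{\mathbf T_Y}
\newcommand{\LL}{\mathbf L}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\cS}{\chi_\Sigma}
\newcommand{\rot}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
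\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[K3 surfaces and ACM bundles on cubic fourfolds]{Associated K3 surfaces of cubic fourfolds as moduli spaces of stable ACM bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth cubic fourfold has an associated twisted K3 surface if and only if some moduli space of slope stable ACM bundles on it is a K3 surface. Except for the very general cubics of discriminant $2n^2$, every associated K3 surface arises in this way, in arbitrarily large rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y\subset\PP^5$ be a smooth cubic fourfold and let $\TY=\langle\O_Y,\O_Y(1),\O_Y(2)\rangle^\perp\subset\Db(Y)$ be its Kuznetsov component \cite{Kuz}. A twisted K3 surface $(S,\alpha)$ is \emph{associated} to $Y$ if $\TY\cong\Db(S,\alpha)$. The cubics with an associated twisted K3 surface fill up infinitely many divisors in the moduli space \cite{AT,Huy,BLM}. For them, $S$ parametrizes complexes on $Y$, and one would like it to parametrize stable vector bundles instead.

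Lahoz, Macr\`i and Stellari treated the first of these divisors \cite{LMS}. When $Y$ contains a plane, they identified the smooth locus of the associated double plane with an open subset of a moduli space of Gieseker stable bundles of rank four. Their bundles $E$ are arithmetically Cohen--Macaulay (ACM), that is, $H^i(E(j))=0$ for $0<i<4$ and all $j$.

\subsection*{The result}

We extend their theorem to every cubic on every one of these divisors. We also obtain slope stability, and a whole moduli space in place of an open subset. Say that $Y$ is of \emph{square type} if $H^{2,2}(Y,\ZZ)$ has rank exactly two and discriminant $2n^2$ for some integer $n$.

\begin{thmInt}\label{thm:main}
Let $Y$ be a smooth cubic fourfold with an associated twisted K3 surface $(S,\alpha)$. For a suitable Chern character, the moduli space $\MM$ of Gieseker semistable ACM bundles on $Y$ has the following properties.
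\begin{itemize}
\item[(i)] It is a smooth projective K3 surface and a connected component of the moduli space of semistable sheaves. All its points are $\mu$-stable bundles.
\item[(ii)] The universal bundle, twisted by a Brauer class $\beta$, induces an equivalence $\Db(\MM,\beta)\cong\TY$.
\end{itemize}
If $Y$ is not of square type, the Chern character can be chosen of arbitrarily large rank, with $\MM\cong S$, and with $\beta$ trivial when $\alpha$ is trivial.
\end{thmInt}

The converse is known. A $\mu$-stable ACM bundle $E$ with $\ext^1(E,E)=2$ has a twist in $\TY$, whose class is isotropic, so $Y$ has an associated twisted K3 surface by \cite[Prop.~33.1]{BLM}. For cubics of square type we realize one associated surface, and we do not know whether all the others occur. This restriction does not affect the setting of \cite{LMS}.

\begin{corInt}\label{cor:plane}
For every smooth cubic fourfold containing a plane, the minimal resolution of the associated double plane is a moduli space $\MM$ satisfying {\rm(i)} and {\rm(ii)}.
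\end{corInt}

The proof uses the Gepner stability condition $\sigma$ on $\TY$. We show that a $\sigma$-stable object with isotropic class and slope very close to $-\frac12$ is an ACM bundle, and then that it is $\mu$-stable. An isometry of the Mukai lattice moves the class of a point of $S$ into this range.

\subsection*{Related works}

Stability conditions on $\TY$ were constructed in \cite{BLMS}, and associated K3 surfaces were realized as moduli spaces of stable complexes in \cite{BLM}. Gepner stability conditions were constructed by Toda \cite{Toda} for general cubics containing a plane, and by Aravena, Liu and Tevelev \cite{ALT} for all smooth hypersurfaces. These results are our starting point.

Other families of stable ACM bundles appear in \cite{LLMS} (rank six, from twisted cubics), in \cite{FK} (Ulrich bundles), and in \cite{TY} (Ulrich bundles on some special cubics). Cubics with a plane and a singular sextic are studied in \cite{Mos,CO}. The proof of Lemma~\ref{lem:BG} adapts Langer's use of elementary modifications \cite{Lan} and the restriction arguments of Feyzbakhsh \cite{Fey} and Li \cite{Li}.

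\subsection*{Plan of the paper}

Section~\ref{sec:prel} establishes the properties of $\sigma$ that we need. Sections~\ref{sec:ACM} and~\ref{sec:stab} prove the ACM property and slope stability. Section~\ref{sec:mod} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:plane}.

\subsection*{Notation}

We work over $\CC$. Let $H$ be the hyperplane class, $\O=\O_Y$ and $V=H^0(\O(1))$. For $F\in\Db(Y)$ with rank $r$ and $c_1=cH$, set
\[
\mu=c/r,\qquad e=2c+r,\qquad \cS=r+\tfrac32c+\ch_2\cdot H^2 .
\]
Thus $\cS$ is the Euler characteristic of the restriction to a cubic surface section $\Sigma$, and it vanishes on $\TY$. The \emph{slopes} of a torsion-free sheaf are those of its Harder--Narasimhan (HN) factors. Constants may depend on $Y$.

\section{Preliminaries}\label{sec:prel}

The Serre functor of $\TY$ is $[2]$. We will use Mukai's lemma \cite[Lem.~2.5]{BB}: for a triangle $A\to E\to B$ in $\TY$ with $\Hom(A,B)=0$, one has $\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E)$.

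\subsection{Matrix factorizations}

Let $R$ be the homogeneous coordinate ring of $Y$, and let $\LL\colon\Db(Y)\to\TY$ be left adjoint to the inclusion. Consider the functor $F\mapsto\bigoplus_{j\geq-2}\mathrm R\Gamma(F(j))$ to the graded singularity category of $R$, that is, to graded matrix factorizations. It kills $\O,\O(1),\O(2)$, and by \cite{Orl} it restricts to an equivalence on $\TY$. The grading shift becomes $\tau=\LL(-\otimes\O(1))$, and $\tau^3=[2]$.

For $\theta\in\frac13\ZZ$ put $\rot\theta=(\tau^{-1}[1])^{3\theta}$, so that $\tau=\rot{\frac23}$ and $[1]=\rot1$. The residue field $\CC$ of $R$ gives objects
\[
k_{\theta-1/6}:=\CC[-2]\rot\theta .
\]

Let $\Omega_j=\Omega^j_{\PP^5}(j)|_Y$. The bundle $\Omega_1\subset\O^6$ has $c=-1$ and no sections, so it is $\mu$-stable. Hence $\Omega_j$ is $\mu$-semistable of slope $-j/5$. For $j=3,4,5$ the module $H^0_*(\Omega_j)$ is perfect. By Bott's formula, the only other cohomology in twists $\geq-2$ is $H^{j-1}(\Omega_j(3-j))=\CC$. In the twists $0,-1,-2$ this is also the cohomology of $\Omega_{j-3}[-2]\in\langle\O,\O(1),\O(2)\rangle$. We obtain triangles
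\begin{equation}\label{eq:k}
\Omega_j\to\LL\Omega_j=k_{5/6-j/3}\to\Omega_{j-3}[-1]\qquad(j=3,4,5).
\end{equation}
Similarly $\LL\O(3)=\CC(3)[-1]=k_{17/6}$. So for $E\in\TY$,
\begin{equation}\label{eq:coh}
H^i(E(1))=\Hom(k_{-5/6-i},E),\qquad H^i(E(-3))=\Hom(k_{17/6-i},E).
\end{equation}

Let $N$ be the numerical Grothendieck group of $\TY$, with the even pairing $(\ ,\ )=-\chi$. By \cite{AT}, $N_\QQ$ is the orthogonal sum of a positive plane, here spanned by the $k_\theta$, and the space of primitive Hodge classes. The functor $\tau$ rotates the first summand and fixes the second. Let $\pi A$ be the primitive part of $\ch_2(A)$, and give primitive Hodge classes the Euclidean product $\gamma\bullet\gamma'=\frac32\int\gamma\gamma'$. Put $Z=r+i\sqrt3\,e$. From \eqref{eq:k} and \eqref{eq:coh} we get $Z(k_\theta)=6\sqrt3\exp(i\pi\theta)$ and $k_\theta^2=18$. Therefore
\begin{equation}\label{eq:pair}
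6(A,B)=\mathrm{Re}\bigl(Z(A)\overline{Z(B)}\bigr)-4\,\pi A\bullet\pi B .
\end{equation}

\subsection{Annihilators}

Every $x\in V$ defines a natural transformation $\mathrm{id}\to\tau$. We say that $x$ \emph{kills} $A$ if the map $A\to\tau A$ is zero.

\begin{lem}\label{lem:ann}
Let $A\in\TY$ be killed by a subspace $V'\subset V$.
\begin{itemize}
\item[(i)] In a triangle $J\to A\to I$, each of $I$ and $J$ is killed by a subspace of $V'$ of codimension at most $\hom(J,I\rot{-\frac13})$.
\item[(ii)] If $\dim V'\geq4$, then $\pi A=0$.
\item[(iii)] If $V'=V$, then $A$ is a direct sum of objects $k_\theta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $x\in V'$, the map $I\to\tau I$ factors through $J[1]$, and the map $J\to\tau J$ factors through $\tau I[-1]$.

(ii) Let $\partial$ be the differential of the matrix factorization $A$. Its Chern character is the element $\gamma=\mathrm{str}(\partial_{x_6}\partial\cdots\partial_{x_1}\partial)$ of degree three in the Jacobian ring $\mathrm{Jac}$. By \cite{PV}, $x\gamma$ depends only on the homotopy class of $x\cdot\mathrm{id}_A$, so $V'\gamma=0$. Also by \cite[Thm.~4.1.4]{PV}, the residue pairing of $\gamma$ with itself computes the $\ZZ/2$-graded Euler characteristic, which is $\sum_{j=0}^2\chi(A,\tau^jA)=2\|\pi A\|^2$.

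Since $Y$ is smooth, $\mathrm{Jac}/(V')$ is a quotient of a complete intersection of two binary quadrics, so it vanishes in degree three. Thus $\gamma\cdot\mathrm{Jac}_3=0$. As $\mathrm{Jac}$ is Gorenstein with socle in degree six, $\gamma=0$.

(iii) Let $M$ be a maximal Cohen--Macaulay module representing $A$. Taking cones successively shows that $A$ is a summand of the Koszul complex of $V$ on $M$. This complex has two cohomology modules, both sums of twists of $\CC$, and it splits over $\mathrm{Sym}\,V$. Its extension class is therefore a matrix with entries in the kernel of $\Ext^2_R(\CC,\CC)\to\Ext^2_{\mathrm{Sym}V}(\CC,\CC)$. This kernel is spanned by the Eisenbud operator, which is invertible in the singularity category. So the complex is a sum of objects $k_\theta$, and so is $A$ by Krull--Schmidt.
\end{proof}

\subsection{The Gepner stability condition}

By the main theorem of \cite{ALT}, $\TY$ has a numerical stability condition $\sigma$ with the support property, for which $\tau$ increases phases by $\frac23$ and multiplies the central charge by $\exp(2\pi i/3)$. The central charge is then a multiple of $Z$, and we rescale it to be $Z$. Let $\cP$ be the slicing, and let $\DD=\mathrm R\mathcal Hom(-,\O(-1))$. The duality $\DD$ preserves $\TY$ and $r$, and changes the sign of $e$.

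\begin{prop}\label{prop:gepner}
After an even shift of $\sigma$, the following hold.
\begin{itemize}
\item[(i)] The object $k_\theta$ is stable of phase $\theta$.
\item[(ii)] Up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, $\sigma$ is a stability condition constructed in \cite{BLMS}.
\item[(iii)] $\DD\cP(\phi)=\cP(-\phi)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lem:ann}(i), a stable subobject of the first HN factor of $\CC$ is killed by $V$. By Lemma~\ref{lem:ann}(iii) it is some $k_\theta$. Hence all $k_\theta$ are stable.

(ii) For a line $l\subset Y$, let $F_l=\ker(\O^4\to\mathcal I_l(1))=\LL\O_l(1)[-2]$. It has $Z=3+i\sqrt3$ and $\ext^1(F_l,F_l)=4$ \cite{KM}. It corresponds to a shift of the coordinate ring of $l$, so four independent linear forms kill it. By Lemma~\ref{lem:ann}, its HN factors and their stable factors have $\pi=0$, hence square at least $2$. Each HN factor then has $\ext^1\geq4$, so $F_l$ is semistable by Mukai's lemma. Each stable factor has $|Z|^2\geq12=|Z(F_l)|^2$, so $F_l$ is stable. Its phase is $\frac16$, by \eqref{eq:coh} and $H^0(F_l(1))\neq0$.

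Let $\sigma'$ be as in \cite{BLMS}. Its central charge is obtained from $Z$ by an element of $\mathrm{GL}_2(\mathbb R)$ independent of $Y$ \cite[Sect.~9]{BLMS}. This element has positive determinant, because for very general $Y$ there is only one orbit of stability conditions \cite[Cor.~3.9]{FP}. The pairwise non-isomorphic objects $P_l=F_l\rot{\frac13}$ are $\sigma'$-stable of a common phase \cite[Thm.~1.1]{LPZ}. No nonzero object of $\TY$ is orthogonal to all of them. Indeed, the functor to the derived category of the variety of lines, composed with its right adjoint, is $\mathrm{id}\oplus[-2]$ \cite{Add}.

We may thus assume that $\sigma'$ has central charge $Z$ and that the $P_l$ have phase $\frac12$ for both conditions. Let $\mathcal B,\mathcal B'$ be their hearts of phases in $(-\frac12,\frac12]$. Only finitely many $P_l$ map nontrivially to a given object of either heart. Take $0\neq E\in\mathcal B'$, with $\mathcal B$-cohomology objects $E^j$, and let $E^a$ be the first nonzero one. There is a spectral sequence
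\[
\Ext^i(P_l,E^j)\Rightarrow\Ext^{i+j}(P_l,E),\qquad 0\leq i\leq2 .
\]
If $\Ext^i(P_l,E^a)\neq0$ for some $l$ and some $i\leq1$, this term survives and $a\geq-1$. Otherwise $\ext^2(P_l,E^a)$ is constant and nonzero. For general $l$ this term survives, and $\Ext^{\leq0}(P_l,E)=0$. So again $a\geq-1$.

By symmetry, each heart has cohomology in degrees $[-1,1]$ with respect to the other. The triangle $(E^{\geq0})[-1]\to E^{-1}[1]\to E$, where $E^{\geq0}$ is the truncation, now shows that $E^{-1}[1]\in\mathcal B'\cap\mathcal B[1]$. The central charge forces $E^{-1}=0$. By symmetry again, $\mathcal B=\mathcal B'$.

(iii) We have $\DD\tau=\tau^{-1}\DD$, and $\DD k_{-5/6}=k_{5/6}$ by \eqref{eq:coh} and Serre duality. So $\phi\mapsto\DD\cP(-\phi)$ is another Gepner stability condition satisfying (i). By (ii) it equals $\sigma$.
\end{proof}

\begin{lem}\label{lem:phase}
Let $E\in\TY$. If $\Hom(k_\theta,E)=0$ for all $\theta\geq\frac16$, then $E\in\cP(\leq\frac56)$. If $\Hom(E,k_\theta)=0$ for all $\theta\leq-\frac16$, then $E\in\cP(\geq-\frac56)$.
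\end{lem}

\begin{proof}
Let $A$ be the first HN factor of $E$, of phase $\phi$. Choose $\theta$ with $\phi-\theta\in(\frac23,1]$. Then $\chi(k_\theta,A)>0$ by \eqref{eq:pair}. By Serre duality, $\Ext^i(k_\theta,A)=0$ for all even $i\neq0$. Hence $\Hom(k_\theta,A)\neq0$, and this space injects into $\Hom(k_\theta,E)$. So $\theta\leq-\frac16$ and $\phi\leq\frac56$. The second claim is dual.
\end{proof}

\section{Semirigid objects and ACM bundles}\label{sec:ACM}

This section proves the following statement.

\begin{prop}\label{prop:ACM}
For every $e_0$ there is $r_0$ with the following property. Let $E$ be $\sigma$-stable of phase in $(-\frac16,\frac16)$, with $E^2\leq0$. Assume that
\begin{equation}\label{eq:range}
e(E)=0,\qquad\text{or}\qquad |e(E)|\leq e_0\ \text{ and }\ r(E)\geq r_0 .
\end{equation}
Then $E$ is an ACM bundle.
\end{prop}

Put $k=k_{-1/6}$. The main point is that $\Hom(k,E)=0$. We work in the heart $\A=\cP(-\frac23,\frac13]$, with the integer coordinates $m=-c$ and $p=m+2e$. They satisfy
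\begin{equation}\label{eq:mp}
\exp(i\pi/6)Z=\sqrt3\,m+ip,\qquad 6A^2=3m^2+p^2-4\|\pi A\|^2 .
\end{equation}
We have $m\geq0$ on $\A$, and $\A$ is noetherian because $m$ is discrete. The object $k$ has $(m,p)=(6,0)$. If $\pi A=0$, then $3$ divides $p(A)$.

Call a stable object $P\in\A$ \emph{planar} if $(m,p)=(0,2)$ and $\|\pi P\|=2$. It is spherical of phase $\frac13$, so it is determined by $\pi P$. In particular there are finitely many planar objects. If $A\in\A$ is stable and $|p|\leq\|\pi A\|$, then $A^2\geq-2$ gives $p^2\leq m^2+4$. Since $p\equiv m\pmod 2$, we get for stable $A\in\A$:
\begin{equation}\label{eq:small}
|p(A)|\leq\|\pi A\|\quad\Longrightarrow\quad A\text{ is planar or has phase in }[-\tfrac13,0].
\end{equation}

\subsection*{Step 1: quotients of the residue field}

For a unit vector $n$ in the real span of the primitive Hodge classes, set $d_n(A)=p(A)-\pi A\bullet n$.

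\begin{lem}\label{lem:quot}
Let $I$ be a nonzero quotient of $k$ in $\A$.
\begin{itemize}
\item[(i)] An upper bound on $p(I)-\|\pi I\|$ leaves finitely many possible classes for $I$.
\item[(ii)] We have $d_n(I)\geq0$. Equality implies that $I=k$, or that $I$ is a sum of copies of a planar object $P$ with $\pi P=2n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The kernel of $k\to I$ has at most six stable factors, each with $m\geq1$ and $p\leq0$. Applying \eqref{eq:mp} to them gives $\|\pi I\|\leq\frac12p(I)+16$. Also $0\leq m(I)\leq6$ and $p(I)\geq0$, so the claim follows.

(ii) By (i), $d_n$ attains a minimum on the quotients of $k$, and this minimum is $\leq0$. Let $I$ attain it. All subobjects of $I$ have $d_n\leq0$. By \eqref{eq:small}, a stable subobject of maximal phase either has phase $\leq0$, or is planar with $\pi=2n$ and $d_n=0$. After dividing repeatedly by such planar subobjects, we may assume that $I\in\cP(\leq0)$. It suffices to show that now $I=0$ or $I=k$.

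Suppose not, and put $J=\ker(k\to I)$. All quotients of $J$ have $d_n\geq0$. Applying \eqref{eq:small} to a stable quotient of minimal phase, and using the stability of $k$, we get
\[
J\in\cP[-\tfrac13,-\tfrac16),\qquad I\in\cP(-\tfrac16,0].
\]
Moreover $m(I)\leq5$, and $\pi I\neq0$ because $d_n(I)\leq0<p(I)$.

Let $I'$ be the HN quotient of $I$ with phases $<0$. The kernel of $k\to I'$ lies in $\cP(\geq-\frac13)$, so it has no maps to $I'\rot{-\frac13}$. By Lemma~\ref{lem:ann}, $\pi I'=0$. If $I'\neq0$, it has $0<p<m\leq5$ and $3\mid p$, so $(m,p)=(5,3)$. Then $I'=I$, contradicting $\pi I\neq0$. Thus $I\in\cP(0)$. Write $m(I)=p(I)=j$. The phases of $J$ give $j\leq3$.

Now let $I'$ be a stable quotient of $I$ in $\cP(0)$. Put $I''=\ker(I\to I')$, $J'=\ker(k\to I')$ and $Q=I'\rot{-\frac13}$. We have $\pi I'\neq0$, since otherwise $3\mid p(I')$ and $I'=I$. By Lemma~\ref{lem:ann}, $\hom(J',Q)\geq3$. As $Q$ is stable of phase $-\frac13$ and $J'\in\cP(\geq-\frac13)$, we obtain a surjection $J'\to Q^{\oplus3}$. It remains surjective on $J$, because $J'/J=I''\in\cP(0)$.

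Nonzero proper subobjects of $k$ have $p<0$. Hence $-j=p(J)\leq3p(Q)=-3m(I')$, with equality only if $J\cong Q^{\oplus3}$. This forces $j=3$, $m(I')=1$ and $J\cong Q^{\oplus3}$. So $J'\cong J\oplus I''$, and $I''$ is a nonzero subobject of $k$ of phase $0$. This is a contradiction.
\end{proof}

\subsection*{Step 2: the subobject generated by $k$}

Let $E$ be stable of phase in $(-\frac16,\frac16)$, with $E^2\leq0$ and $\Hom(k,E)\neq0$. Let $I\subset E$ be a maximal subobject admitting a filtration whose factors $I_j$ are nonzero quotients of $k$. Then $m(I)>0$ and $\Hom(I,E/I)=0$. By Mukai's lemma, $I^2\leq E^2\leq0$. In particular $\pi I\neq0$.

Put $n=\pi I/\|\pi I\|$ and $d=d_n(I)$. For the class of $I$, Lemma~\ref{lem:quot} gives $\|\pi I\|\leq p$, and \eqref{eq:mp} gives $4\|\pi I\|^2\geq3m^2+p^2$. Hence $m\leq\|\pi I\|\leq p$. It follows that
\begin{equation}\label{eq:d}
0\leq d\leq2e(I),\qquad\text{and}\qquad I^2=0\ \text{ if }\ e(I)=0 .
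\end{equation}
Since $I$ is a subobject of the stable object $E$, we also have
\begin{equation}\label{eq:sub}
e(I)/m(I)\leq e(E)/m(E),\qquad m(I)\leq m(E).
\end{equation}

If $E$ is spherical of phase $0$, these relations give $e(I)=0$ and $I^2=0>E^2$, which is impossible. So a stable spherical object of phase $0$ receives no map from $k_{-1/6}$. By duality, it has no map to $k_{1/6}$.

\begin{lem}\label{lem:planar}
If $P$ is planar, then $\hom(k,P)\leq2$.
\end{lem}

\begin{proof}
Applying the last observation to $P\rot{-\frac13}$ gives $\Hom(k_{1/6},P)=0$ and $\Ext^1(k_{-1/2},P)=\Hom(P,k_{1/2})^*=0$. Hence $\hom(k_{-1/2},P)=\chi(k_{-1/2},P)=3$.

A vector $y\in V^*=\Ext^1_R(\CC,\CC(-1))$ defines a map $k_{-1/2}\to k$. If $[y]\notin Y$, the quotient $\CC[t]/t^3$ of $R$ by the linear forms vanishing at $y$ is perfect. So $\CC[t]/t^2\cong\CC(-2)[1]$ in $\TY$, and the cone of our map is $k_{1/6}$. The induced map $\Hom(k,P)\to\Hom(k_{-1/2},P)=\CC^3$ is therefore linear in $y$ and injective for $[y]\notin Y$. If $\hom(k,P)=3$, then $Y$ is defined by a $3\times3$ linear determinant. Such a fourfold is singular.
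\end{proof}

\subsection*{Step 3: the vanishing}

Continue with $E$ and $I$ as in Step 2, and assume $|e(E)|\leq e_0$. By \eqref{eq:d} and \eqref{eq:sub}, $\sum_jd_n(I_j)=d\leq2e_0$. Let $P$ be a planar object with $\pi P$ closest to $2n$. Let $a$ be the number of factors $I_j$ equal to $k$. Let $b$ be the total multiplicity of $P$ in the factors which are sums of copies of $P$. If no planar object exists, put $b=0$.

By Lemma~\ref{lem:quot}, the remaining factors have classes in a finite set and satisfy $d_n\geq\eta>0$. Both the finite set and $\eta$ depend only on $Y$ and $e_0$. So there are $O(d)$ remaining factors, where $O(d)$ denotes a quantity bounded by a constant times $d$.

We have $\Hom(P,I)=0$, $\chi(P,k)=0$ and $\hom(I_j,P)\leq\hom(k,P)\leq2$. Therefore
\[
2b+O(d)=\chi(P,I)\leq\hom(I,P)\leq\sum_j\hom(I_j,P)\leq2a+b+O(d).
\]
Thus $b\leq2a+O(d)$, which also holds when there is no $P$. On the other hand $0\leq e(I)=b-3a+O(d)$. Hence $a=O(d)$ and $m(I)=6a+O(d)=O(d)$.

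Since $m(I)>0$, we get $d>0$, and so $e(I)\geq1$. By \eqref{eq:sub}, $e(E)>0$, and $m(E)\leq e_0\,m(I)$ is bounded. For large $r_0$ this contradicts \eqref{eq:range}.

\begin{proof}[Proof of Proposition~\ref{prop:ACM}]
We have shown that $\Hom(k_{-1/6},E)=0$. Applying this to $\DD E$ gives $\Hom(k_{-11/6},E)=\Hom(E,k_{1/6})^*=0$. By stability and Serre duality, $\Hom(k_\theta,E)$ can then be nonzero only for $-\frac32\leq\theta\leq-\frac12$.

By \eqref{eq:coh}, the only cohomology of $E(j)$ for $-3\leq j\leq1$ is $H^0(E(1))$ and $H^4(E(-3))$. By Beilinson's spectral sequence, the direct image of $E$ under a finite linear projection $Y\to\PP^4$ is a sum of copies of $\O_{\PP^4}(-1)$ and $\O_{\PP^4}(-2)$. So $E$ is an ACM bundle.
\end{proof}

\section{Slope stability}\label{sec:stab}

We now compare $\sigma$-stability with $\mu$-stability. No hypothesis on $E^2$ is needed here.

\begin{prop}\label{prop:stab}
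For every $e_0$ there is $r_0$ such that every $\sigma$-stable ACM bundle $E\in\TY$ of phase in $(-\frac16,\frac16)$ satisfying \eqref{eq:range} is $\mu$-stable.
\end{prop}

A destabilizing quotient sheaf of $E$ need not lie in $\TY$. We will modify it into an object of $\TY$ that still destabilizes.

\subsection*{Step 1: a Bogomolov type inequality}

For a $\mu$-semistable sheaf put $y=\cS/r$. The usual Bogomolov inequality reads $y\leq1+\frac32\mu+\frac32\mu^2$.

\begin{lem}\label{lem:BG}
A $\mu$-semistable sheaf on $Y$ with slope $\mu=s-\frac12\in[-1,0]$ satisfies
\[
y\leq\max\{|s|,\,3|s|-\tfrac12\}.
\]
On a smooth hyperplane section of $Y$, the same holds with the bound $\max\{0,3|s|-\frac12\}$.
\end{lem}

\begin{proof}
Let $X$ be either variety and let $g(\mu)$ be the claimed bound. The function $g$ is convex, equals $1$ at $-1$ and $0$, and is smaller in between. Fix a bound on the rank. Let $t\in[0,1]$ be minimal such that $y\leq(1-t)g+t$ for all semistable sheaves within this rank bound and with slope in $[-1,0]$. Suppose $t>0$. Then some $F$ attains equality, with $\mu\in(-1,0)$ and $y>g(\mu)$.

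Let $X'\subset X$ be a general hyperplane section. Let $Q$ be a torsion-free quotient of $F|_{X'}$ with kernel $Q'$, and put $F'=\ker(F\to Q)$. Since $F(-1)\subset F'\subset F$, the slopes of $F'$ lie in $[\mu-1,\mu]$. Apply the bound to the HN factors of $F'$, after twisting by $\O(1)$ when necessary. By convexity, in the $(\mu,y)$-plane they lie on or below the broken line through
\[
F(-1)=(\mu-1,\,y-3\mu),\qquad(-1,1),\qquad F=(\mu,y).
\]
Its two segments have gradients $3\mu_+$ and $3\mu_-$, where
\[
\mu_+=-1-\frac{1-y}{3\mu},\qquad\mu_-=-\frac{1-y}{3(1+\mu)},\qquad\mu=(1+\mu)\mu_--\mu\mu_+ .
\]
The segment from $F(-1)$ to $F'$ has gradient $3\mu(Q')$, and the segment from $F'$ to $F$ has gradient $3\mu(Q)$. If $\mu_->\mu_+$, the broken line is convex, and $F|_{X'}$ is semistable. Otherwise it is concave, and the slopes of $F|_{X'}$ lie in $[\mu_-,\mu_+]$. In both cases they lie in $(-1,0)$, since $y>3|s|-\frac12$.

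If $X$ is a threefold, this gives $H^0(F|_{X'})=H^2(F|_{X'})=0$. So $y\leq0$, a contradiction.

If $X=Y$, we apply the threefold bound to the HN factors of $F|_{X'}$. It excludes the semistable case. By the symmetry $\mu\mapsto-1-\mu$ of the formulas, assume $s\geq0$. If $s\geq\frac14$, then $y>-\mu$, so $\mu_->-\frac13$. The threefold bound is linear in this range and gives $y\leq3s-\frac12$, a contradiction. If $s<\frac14$, then $y>s$, so $[\mu_-,\mu_+]$ lies in the corresponding interval for $y=s$. At the endpoints of that interval the threefold bound equals $0$ and $2s/(1-2s)$. Convexity gives $y\leq-\mu\cdot2s/(1-2s)=s$, again a contradiction.
\end{proof}

Put $\nu=\cS-e$, so that $\nu(\O(j))=j(3j-1)/2$. Applying the lemma to $F$ or to $F(-1)$ gives the following for a $\mu$-semistable sheaf $F$ on $Y$:
\begin{align}
&\cS\leq|e|\ \text{ if }-1\leq\mu\leq0,&&\cS\leq r+3c\ \text{ if }-\tfrac14\leq\mu\leq0,\label{eq:B1}\\
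&\nu<0\ \text{ if }0<\mu<\tfrac34,&&\nu\leq4c-3r\ \text{ if }\tfrac34\leq\mu\leq1 .\label{eq:B2}
\end{align}

\subsection*{Step 2: kernel bundles}

Consider a linear map $V\otimes B\to B'$. For a subspace $W\subset B$ put $\delta(W)=\dim W-\dim VW$. Call $W\neq0$ \emph{tight} if $\delta(W)\geq0$ and $\delta(W_1)<\delta(W)$ for all $0\neq W_1\subsetneq W$. A minimal nonzero subspace with $\delta\geq0$ is tight, and so is a minimal subspace with $\delta>0$. Let $U=\ker(V\otimes W\to B')$, which has dimension $5\dim W+\delta(W)$. Put
\[
K_W=\ker\bigl(U\otimes\O\to W\otimes\O(1)\bigr).
\]

\begin{lem}\label{lem:kernel}
Let $W$ be tight. Then this map is surjective outside at most one point, and $\mu_{\min}(K_W)\geq-\frac14$. If $\delta(W)>0$, it is surjective everywhere and the inequality is strict.
\end{lem}

\begin{proof}
Suppose the image at some point lies in a hyperplane $W_1\subset W$. Then $VW\neq VW_1$, so $\delta(W_1)\geq\delta(W)$. Hence $W_1=0$ and $\delta(W)=0$, and the map is given by five independent linear forms. This proves the claims on surjectivity. It follows that $(4c+r)(K_W)=\delta(W)$.

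Let $F\subset K_W$ be the HN piece with slopes $>-\frac14$, and suppose $F\neq K_W$. Then $(4c+r)(F)\geq\delta(W)$. The sheaf $M=(U\otimes\O)/F$ is globally generated, and is an extension of a subsheaf of $W\otimes\O(1)$ by $K_W/F$. So it is torsion-free with slopes in $[0,1]$. The function $\cS-r-3c$ vanishes on $\O$, so it is $\geq0$ on $M$ by \eqref{eq:B1} for $F$. By Bogomolov's inequality, it is at most $\frac32r\mu(\mu-1)$ on each HN factor of $M$. Hence the only possible slopes of $M$ are $0$ and $1$.

The factor of slope $1$ embeds in $W\otimes\O(1)$, with saturation $W_1\otimes\O(1)$ for some $W_1\subset W$. Thus $c(F)=-\dim W_1$, and $W_1\neq W$ because $c(K_W/F)<0$. The factor $M_0$ of slope $0$ is globally generated, hence trivial. The kernel of $U\to H^0(M_0)$ has dimension $r(F)+\dim W_1$ and lies in $V\otimes W_1$. Therefore
\[
\delta(W)\leq(4c+r)(F)\leq\delta(W_1).
\]
Tightness gives $W_1=0$, $\delta(W)=0$ and $F=0$. So $K_W$ is semistable of slope $-\frac14$.
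\end{proof}

A \emph{test bundle} is $\O(1)$, $\O(2)$, or $K_W(1)$ with $W$ tight and $\delta(W)>0$. A test bundle other than $\O(2)$ has slopes in $(\frac34,1]$ and satisfies $\nu=4c-3r$.

\subsection*{Step 3: modifications}

Let $G$ be torsion-free with slopes $\leq0$. Take a non-split extension $0\to G\to\widetilde G\to K\to0$ with $K$ a test bundle. Let $P\subset\widetilde G$ be the HN piece with positive slopes, and put $G^+=\widetilde G/P$. This sheaf is again torsion-free with slopes $\leq0$. Moreover
\[
D:=\cone(G\to G^+)\cong\cone(P\to K)\neq0 .
\]

\begin{lem}\label{lem:step}
We have $0\leq c(D)\leq c(K)$ and $\nu(D)\geq0$. If $\nu(D)=0$, then $D$ is a sheaf supported in codimension at least three.
\end{lem}

\begin{proof}
The kernel of $P\to K$ has slopes $\leq0$, and $K$ has positive slopes. So $0\leq c(P)\leq c(K)$.

Suppose $K\neq\O(2)$. Let $P'\subset P$ be the HN piece with slopes $\geq\frac34$, and let $P''$ be its image in $K$. By \eqref{eq:B2} and $\mu_{\min}(K)>\frac34$,
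\[
\nu(P)\leq(4c-3r)(P')\leq(4c-3r)(P'')\leq(4c-3r)(K)=\nu(K).
\]
If $K=\O(2)$, the slopes of $P$ lie in $(0,2]$, and Bogomolov's inequality gives $\nu(P)\leq\frac52c(P)\leq\nu(K)$.

In both cases, equality forces $P\to K$ to be injective with cokernel $D$ supported in codimension at least two. Then $\nu(D)$ is the degree of the codimension two part of $D$.
\end{proof}

We define a sequence $G=G_0\to G_1\to\cdots$ with $G_{i+1}=G_i^+$, by the following rule.
\begin{itemize}
\item If $H^1(G_i(-j))\neq0$ for $j=1$ or $2$, use $K=\O(j)$.
\item Otherwise, if $h^2(G_i(-2))>h^2(G_i(-1))$, choose a tight $W\subset H^2(G_i(-2))$ with $\delta(W)>0$ and $\dim W\leq h^2(G_i(-1))+1$. Use $K=K_W(1)$. The tautological class in $\Ext^2(W\otimes\O(2),G_i)$ vanishes on $U\otimes\O(1)$, so it lifts to a nonzero class in $\Ext^1(K,G_i)$.
\item Otherwise, stop.
\end{itemize}
The sequence is finite. Indeed, $c(G_i)\leq0$ is non-decreasing, hence eventually constant. From then on the maps are surjective in codimension one, so the rank is eventually constant. After that, the $G_i$ increase strictly inside a common reflexive hull. Denote the last term by $G_\infty$.

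\begin{lem}\label{lem:hull}
Let $E\in\TY$ be a $\sigma$-stable sheaf of phase $\phi\in(-\frac16,\frac16)$. Let $E\to G$ be a map whose kernel has slopes $>-\frac35$ and whose cokernel $T$ is supported in codimension at least two. Then $G'=\LL G_\infty$ has the following properties.
\begin{itemize}
\item[(i)] The classes of $G'$ and $G_\infty$ differ by a multiple of $[\O]$.
\item[(ii)] We have $G'\in\cP[\phi,\frac56]$. If $G'\in\cP(\phi)$, then $G'=0$ or $G'\cong E$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $F_\infty=\cone(E\to G_\infty)[-1]$. It is an iterated extension of $T[-1]$, of sheaves with slopes $>-\frac35$, and of the objects $K[-1]$. Each $K[-1]$ is built from $\O(1)[-1]$, $\O(2)[-1]$ and $\O(2)[-2]$. Hence
\begin{equation}\label{eq:van}
\Ext^{\leq0}(F_\infty,M)=0
\end{equation}
for every reflexive sheaf $M$ with slopes $\leq-\frac34$ and $H^{\leq2}(M(-1))=H^{\leq2}(M(-2))=0$.

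For $j=1,2$ we have $H^i(G_\infty(-j))=\Ext^{3-i}(F_\infty,\O(j-3))^*$. This vanishes for $i\geq3$ by \eqref{eq:van}, and for $i\leq1$ by construction. For $i=2$, the stopping rule says that
\[
\ext^1(F_\infty,\O(-1))\leq\ext^1(F_\infty,\O(-2)).
\]
Suppose the right side is nonzero, and choose a tight $W\subset\Ext^1(F_\infty,\O(-2))$. The tautological class lifts to a nonzero map from $F_\infty$ to
\[
M=\coker\bigl(W^*\otimes\O(-2)\to U^*\otimes\O(-1)\bigr)=K_W^\vee(-1).
\]
By Lemma~\ref{lem:kernel} this contradicts \eqref{eq:van}. So $G_\infty(-1)$ and $G_\infty(-2)$ are acyclic, and $G'$ is the cone of $\mathrm R\Gamma(G_\infty)\otimes\O\to G_\infty$.

(ii) The evaluation map on $H^0(G_\infty)\otimes\O$ is injective, because $G_\infty$ has slopes $\leq0$. Thus $G'$ has no cohomology sheaves in negative degrees. By \eqref{eq:k} and adjunction, $\Hom(k_\theta,G')=0$ for $\theta\geq\frac16$.

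Put $F'=\LL F_\infty$. For $\theta\leq-\frac16$ we have $\Hom(F',k_\theta)=\Hom(F_\infty,k_\theta)=0$. Indeed, $\O(1)$ and $\O(2)$ are left orthogonal to $\TY$, and for the other pieces of $F_\infty$ the vanishing follows from \eqref{eq:k} and the slopes of the $\Omega_j$.

By Lemma~\ref{lem:phase}, $G'\in\cP(\leq\frac56)$ and $F'\in\cP(\geq-\frac56)$. The triangle $F'\to E\to G'$ then gives $G'\in\cP[\phi,\frac56]$ and $F'\in\cP[-\frac56,\phi]$. Both intervals have length less than one. If $G'\in\cP(\phi)$, the central charge forces $F'\in\cP(\phi)$, and we conclude by the stability of $E$.
\end{proof}

\subsection*{Step 4: boundedness}

We first record a standard fact.

\smallskip
\noindent$(*)$ \emph{For torsion-free sheaves $P$ on $Y$ with bounded rank, bounded slopes and $\cS$ bounded below, $h^3(P(-1))$ is bounded.}
\smallskip

Indeed, their restrictions to general cubic surfaces form a bounded family, by \cite[Thms.~3.1.2 and 3.3.7]{HL}. Restricting twice gives $h^3(P(-1))\leq\sum_{j\geq1}j\,h^1(P|_\Sigma(j))$.

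\begin{lem}\label{lem:bounded}
Let $0\to F\to E\to G\to0$ be an exact sequence of torsion-free sheaves with slopes in $[-\frac12,0]$. Assume $E\in\TY$, $e(E)\leq e_0$ and $\cS(G)\geq0$. Then every step in the modification of $G$ has $c(D)\leq C$, where $C$ depends only on $Y$ and $e_0$.
\end{lem}

\begin{proof}
We have $0\leq e(F),e(G)\leq e_0$. By \eqref{eq:B1}, $\cS(F)=-\cS(G)\geq-e_0$.

We first bound $h^2(G(-1))=h^3(F(-1))=\ext^1(F,\O(-2))$. Start with $F_0=F$. As long as there is a non-split extension $0\to\O(-2)\to\widetilde F\to F_i\to0$, let $F_{i+1}\subset\widetilde F$ be the HN piece with slopes $>-1$, and put $M_i=\widetilde F/F_{i+1}$.

We claim that $M_i$ is zero or semistable of slope $-1$. Otherwise $(c+r)(M_i)<0$. The cokernel of $\O(-2)\to M_i$ is a quotient of $F_i$. So it has $c+r\geq0$, with equality only if it is supported in codimension at least two. This forces $\O(-2)\cong M_i$, which splits the extension. The claim follows.

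Put $\lambda=\cS+e$. Then $\lambda(\O(-2))=1$ and $\lambda(M_i)\leq0$, so $\lambda(F_{i+1})\geq\lambda(F_i)+1$. By induction, every subsheaf of $F_i$ has $e\leq e_0$ and slopes $\leq0$. Thus $\lambda(F_i)\leq2e_0$ by \eqref{eq:B1}, while $\lambda(F_0)\geq-e_0$. So there are at most $3e_0$ steps, and the $\lambda(M_i)$ are bounded. The ranks of the $M_i$ are bounded too, because $e(F_{i+1})=e(F_i)-3+r(M_i)$. Now $(*)$ and the inequalities
\[
h^3(F_i(-1))\leq h^3(F_{i+1}(-1))+h^3(M_i(-1))+1
\]
bound $h^3(F(-1))$.

Next consider the modification of $G$. All $G_i$ have slopes in $[-\frac12,0]$, so $\nu(G_i)\leq0$ by \eqref{eq:B1}. Also $\nu(G)\geq-e_0$. Hence at most $e_0$ steps have $\nu(D)>0$, and each has $\nu(D)\leq e_0$. By Lemma~\ref{lem:step}, the other steps have $c(D)=0$, preserve $e(G_i)$, and do not increase $h^2(G_i(-1))$.

Suppose that $e(G_i)$ and $h^2(G_i(-1))$ are bounded before a step with $\nu(D)>0$. By the choice of $W$, the class of $K$ is bounded, and hence so is $c(D)$. Both $r(P)\leq e(P)$ and $e(G_{i+1})$ are at most $e(G_i)+e(K)$. Moreover $\nu(P)=\nu(K)-\nu(D)$ is bounded, so $(*)$ applies to $P$. Since $H^2(K(-1))=0$,
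\[
h^2(G_{i+1}(-1))\leq h^2(G_i(-1))+h^3(P(-1))
\]
is bounded. The lemma follows by induction on these steps.
\end{proof}

\subsection*{Step 5: conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Write $\mu(E)=s-\frac12$, so that $s=e(E)/2r(E)$. By duality we may assume $s\geq0$. Take $r_0$ so large that $s<\frac1{10}$ and $4sC<1-2s$, with $C$ as in Lemma~\ref{lem:bounded}. Since $E$ is ACM and $H^0(E)=0$, its restriction to a smooth plane cubic has no sections. So the slopes of $E$ are $\leq0$.

Consider the additive functions
\[
\epsilon_s=e-2sr,\qquad\Lambda_s=\epsilon_s-(1-2s)\cS=4sc-(1-2s)\nu .
\]
The function $\Lambda_s$ vanishes on $\O$. On $\TY$ it is a positive multiple of $\mathrm{Im}(Z/Z(E))$. So, in the situation of Lemma~\ref{lem:hull},
\begin{equation}\label{eq:final}
\Lambda_s(G_\infty)\geq0,\qquad\text{with equality only if }c(G_\infty)\in\{0,c(E)\}.
\end{equation}
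The same holds for $\DD E$ and $\Lambda_{-s}$.

Suppose that $E$ is not $\mu$-stable. Choose a sequence $0\to F\to E\to G\to0$ of nonzero torsion-free sheaves as follows.
\begin{itemize}
\item[(a)] If $\mu_{\min}(E)<-\frac12$, let $G$ be the HN quotient with slopes $<-\frac12$.
\item[(b)] Otherwise, choose it with $\mu_{\min}(F)\geq\mu(E)\geq\mu_{\max}(G)$.
\end{itemize}
In both cases $F$ has slopes $\geq-\frac12$, $G$ has slopes $<-\frac25$, and $\epsilon_s(G)=-\epsilon_s(F)\leq0$. Lemma~\ref{lem:hull} therefore applies to $E\to G$ and to $\DD E\to F^\vee(-1)$.

Suppose $\cS(F)>0$. Since $F$ is reflexive, $\cS(F^\vee(-1))=\cS(F)$, and so
\[
\Lambda_{-s}(F^\vee(-1))=-\epsilon_s(F)-(1+2s)\cS(F)<0 .
\]
By Lemma~\ref{lem:step}, modifications do not increase $\Lambda_{-s}$. This contradicts \eqref{eq:final} for $\DD E$. Hence $\cS(G)\geq0$.

In case (a), we get $\nu(G_\infty)\geq\nu(G)>0$, so $e(G')=-\nu(G_\infty)<0$. But $G'\in\cP[0,\frac56]$, a contradiction.

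In case (b), we have $\Lambda_s(G)\leq0$, and Lemma~\ref{lem:bounded} applies. A step with $\nu(D)>0$ changes $\Lambda_s$ by at most $4sC-(1-2s)<0$. The other steps preserve $\Lambda_s$ and $c$. By \eqref{eq:final}, all steps are of the second kind and $\Lambda_s(G_\infty)=\epsilon_s(G)=0$. Then $c(G_\infty)=c(G)=\mu(E)r(G)$ lies strictly between $c(E)$ and $0$. This contradicts \eqref{eq:final}.
\end{proof}

\section{The moduli space}\label{sec:mod}

Assume that $\TY\cong\Db(S,\alpha)$. The equivalence induces a Hodge isometry of Mukai lattices \cite{Huy}. The class of a point of $S$ thus gives a primitive isotropic $w_0\in N$ with a Hodge isometry $w_0^\perp/w_0\cong H^2(S,\ZZ)$. Here the orthogonal is taken in the Mukai lattice of $\TY$.

\subsection{The choice of the class}

Call a primitive isotropic class $w\in N$ \emph{good} if all $\sigma$-semistable objects of class $w$ are stable. Let $N_0=\ker(e)\subset N$. By \eqref{eq:pair}, $e$ is the pairing with a vector of square $2$, so $N_0$ has signature $(1,\rho)$ with $\rho\geq1$. If $\rho=1$, then $N$ has the same discriminant as $H^{2,2}(Y,\ZZ)$, up to sign \cite{AT}. In that case $N_0$ is isotropic exactly when $Y$ is of square type.

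\begin{lem}\label{lem:class}
If $Y$ is of square type, there is a good class with $e=0$ and $r>0$. Otherwise there are good classes with fixed $|e|$ and arbitrarily large $r$, which are images of $w_0$ under Hodge isometries of the Mukai lattice.
\end{lem}

\begin{proof}
Let $Y$ be of square type. The classes in $N_0$ with $r>0$ and non-negative square form a cone bounded by two rational isotropic rays. The reflection in a $(-2)$-class exchanges the primitive generators of these rays. So $N_0$ has at most one $(-2)$-class with $r>0$, and one of the two generators, say $w$, pairs positively with it. The stable factors $v_i$ of a semistable object of class $w$ then have $(w,v_i)\geq0$. These numbers add up to zero, so every $v_i$ is proportional to $w$. Hence $w$ is good.

Now let $Y$ not be of square type. After applying $\tau$ if necessary, we may assume that $e_1=e(w_0)\neq0$. Let $\Gamma$ be the group of isometries of $N$ which preserve $e$ and act trivially on the discriminant group. Its elements extend to Hodge isometries of the Mukai lattice. The orbit $\Gamma w_0$ is Zariski dense in the irreducible affine quadric $\{e=e_1,\ w^2=0\}$. This follows from Borel's density theorem if $\rho\geq2$, and from Pell's equation if $\rho=1$.

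Suppose $w\in\Gamma w_0$ is not good. Write the stable factors of a strictly semistable object as $v_i=t_iw+u_i$, where $t_i=e(v_i)/e_1\in(0,1)$. The $u_i$ lie in the negative definite lattice $\frac1{e_1}(N\cap\ker Z)$. They add up to zero, and they are not all zero because $w$ is primitive. So some $u_i\neq0$ has $(w,u_i)\leq0$. From
\[
-2\leq v_i^2=2t_i(w,u_i)+u_i^2
\]
we get $u_i^2\geq-2$ and $(w,u_i)\geq-|e_1|$. Thus $w$ lies on one of finitely many proper hyperplane sections of the quadric. The same is true of the classes with $|r|$ below any given bound. By density we can avoid all these sections. Finally we replace $w$ by $-w$ if $r(w)<0$.
\end{proof}

\subsection{The universal family}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ as in Lemma~\ref{lem:class}, with large rank if $e(w)\neq0$. Let $\MM$ be the moduli space of $\sigma$-stable objects of class $w$ and phase in $(-\frac16,\frac16)$. By Proposition~\ref{prop:gepner}(ii), the results of \cite[Thm.~29.2 and Lem.~32.5]{BLM} apply. They say that $\MM$ is a smooth projective K3 surface with $H^2(\MM,\ZZ)\cong w^\perp/w$, and that its twisted universal object $\mathcal M$ induces an equivalence $\Db(\MM,\beta)\cong\TY$.

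If $Y$ is not of square type, then $\MM\cong S$ by the Torelli theorem. If moreover $\alpha$ is trivial, some class of $N$ pairs to $1$ with $w$, so $\beta$ is trivial.

By Propositions~\ref{prop:ACM} and~\ref{prop:stab}, every $\mathcal M_x$ is a $\mu$-stable ACM bundle. So $\mathcal M$ is a twisted vector bundle, and it defines a morphism from $\MM$ to the moduli space of semistable sheaves. This morphism is injective and identifies the tangent spaces $\Ext^1(\mathcal M_x,\mathcal M_x)$. Since $\MM$ is smooth and proper, it is an isomorphism onto a connected component.

It remains to see that any Gieseker semistable ACM bundle $E$ with the same Chern character belongs to $\MM$. We use Mukai's argument \cite{Muk}. Since $-1<\mu(E)<0$, we have $E\in\TY$. If $E\not\cong\mathcal M_x$, there are no nonzero maps between them in either direction. Serre duality and $w^2=0$ then give $\Ext^*(\mathcal M_x,E)=0$. This cannot hold for all $x$, because the $\mathcal M_x$ are the images of the skyscraper sheaves under an equivalence.
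\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The minimal resolution $S$ of the double plane carries a Brauer class $\alpha$ with $\TY\cong\Db(S,\alpha)$ \cite{Kuz,Mos}. So only cubics of square type remain. For them the plane is unique, and hence the sextic is smooth.

By \cite{LMS}, $S$ then parametrizes Gieseker stable ACM bundles $M_z\in\TY$ with $r=4$, $e=0$ and isotropic class. Let $w$ be the primitive class on their ray. A $\sigma$-stable spherical object of phase $0$ is a $\mu$-stable bundle, by Propositions~\ref{prop:ACM} and~\ref{prop:stab}. It has the same reduced Hilbert polynomial as $M_z$, so there are no maps between the two. Hence it pairs non-negatively with $w$, and $w$ is good as in Lemma~\ref{lem:class}.

Let $\MM$ be the resulting moduli space. Mukai's argument shows that each $M_z$ is isomorphic to some $\mathcal M_x$. So $S$ is open in $\MM$, and therefore equal to it.
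\end{proof}

\end{document}
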